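\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\C}{\mathbb C}\newcommand{\D}{\mathbb D}\newcommand{\N}{\mathbb N}
\newcommand{\g}{\gamma}\newcommand{\Ga}{\Gamma}\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}\newcommand{\sms}{\setminus}
\newcommand{\cL}{\mathcal L}\newcommand{\cH}{\mathcal H}\newcommand{\cP}{\mathcal P}
\newcommand{\HIFS}{\mathrm{HIFS}}\newcommand{\CFR}{\mathrm{CFR}}
\newcommand{\FSR}{\mathrm{FSR}}\newcommand{\SR}{\mathrm{SR}}
\newcommand{\CR}{\mathrm{CR}}\newcommand{\IR}{\mathrm{IR}}
\newcommand{\RAH}{\mathrm{RAH}}\newcommand{\NPHH}{\mathrm{NPHH}}
\DeclareMathOperator{\Int}{Int}\DeclareMathOperator{\re}{Re}
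\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Arbitrary analytic families of holomorphic IFSs]{The Classification of Arbitrary Analytic Families of Holomorphic Iterated Function Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Roy, Sumi and Urba\'nski sorted into eight types the analytic families of infinite holomorphic iterated function systems that are continuous in the $\lambda$-topology. We remove the continuity assumption. Our classification theorem relates six sets of parameters: the four regularity classes, the set where the Hausdorff dimension is real-analytic, and the set where it is pluriharmonic. For families over the disk we prove the converse: every configuration of sets allowed by the theorem occurs. Over any bounded domain in $\C^d$ we determine all configurations of the first five sets.
\end{abstract}

\maketitle

\section{Introduction}

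Infinite conformal iterated function systems (IFSs) appear in the study of continued fractions, of parabolic rational maps and of transcendental functions. Their theory is due to Mauldin and Urba\'nski \cite{MU,gdms}. Such a system is cofinitely regular, strongly but not cofinitely regular, critically regular or irregular, according to the value of its pressure at the point where the pressure becomes finite. A system that moves with a parameter may pass from one class to another. The Hausdorff dimension $h$ of the limit set can then lose the real analyticity that Ruelle \cite{Rue} established for repellers.

Ransford \cite{Ran} showed that, for hyperbolic Julia sets, $1/h$ is an infimum of positive harmonic functions. Baribeau and Roy \cite{BR} studied holomorphic families of similarity systems. Roy and Urba\'nski \cite{RU} proved that $h$ is continuous and subharmonic in holomorphic families of conformal IFSs. They also proved that it is real-analytic at strongly regular parameters when certain ratios of derivatives stay close to $1$, and they gave examples of phase transitions. Further analyticity results are in \cite{SU}. More recently, Fuhrer, Ransford and Younsi \cite{FRY} used unions of self-similar sets to realize every inf-harmonic function bounded below by $1/2$ as the reciprocal of the dimension in a holomorphic motion.

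The closest earlier result is the classification theorem of Roy, Sumi and Urba\'nski \cite[Theorem 5.2]{RSU}. It describes how six sets of parameters can be arranged: the four classes, the set $\RAH$ where $h$ is real-analytic, and the set $\NPHH$ where $h$ is not pluriharmonic. There are eight types of arrangement, and each type occurs. That theorem assumes that the family is continuous in the $\lambda$-topology. This forces the finiteness parameter to be constant, and it fails for analytic families in general \cite[Remark 4.5]{RSU}.

In this paper we classify all analytic families (Theorem~\ref{class}) and recover the eight types as a special case (Corollary~\ref{eight}). Our main result is the converse (Theorem~\ref{real}): over the unit disk, \emph{the conditions of the classification are necessary and sufficient} for six given sets to come from an analytic family. The same holds over every bounded domain in $\C^d$ for the five sets other than $\NPHH$. For instance, the strongly regular parameters and $\RAH$ form an arbitrary pair of nested open sets. For $d\ge2$ the sixth set is subject to further constraints, which we do not determine (Remark~\ref{higher}).

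Sections~\ref{s2} and~\ref{s3} contain preliminaries. In section~\ref{s4} we prove that the pressure is real-analytic wherever it is locally bounded, and that it has no finite local maximum unless all multipliers are constant. The analyticity proof follows the perturbation method of \cite{Rue,RU,RSU}, with the parameter and its conjugate treated as independent variables as in \cite{Rugh}. The classification is in section~\ref{s5}, its converse in section~\ref{s6}, and some consequences in section~\ref{s7}.

\section{Preliminaries on Iterated Function Systems}\label{s2}

Throughout, $X\subset\C$ is a nonempty compact connected set which is the closure of its interior and satisfies the cone condition of \cite{MU}. The alphabet $I$ is countably infinite. A system $\Phi=\{\varphi_i\}_{i\in I}$ of contractions of $X$ with a common ratio less than $1$ belongs to $\HIFS(X)$ if the sets $\varphi_i(\Int X)$ are pairwise disjoint subsets of $\Int X$ and all $\varphi_i$ extend to univalent self-maps of one connected open neighborhood of $X$.

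For a word $w\in I^n$ put $\varphi_w=\varphi_{w_1}\circ\dots\circ\varphi_{w_n}$. Let $\sigma$ be the shift on $I^\infty$, let $\pi:I^\infty\to X$ be the coding map, and let $|\om\wedge\om'|$ be the length of the longest common initial block of $\om$ and $\om'$. Set
\[
\zeta(\om)=\log|\varphi_{\om_1}'(\pi(\sigma\om))|,\qquad
P(t)=\lim_{n\to\infty}\frac1n\log\sum_{w\in I^n}\|\varphi_w'\|_X^t .
\]
The finiteness parameter is $\theta=\inf\{t\ge0:P(t)<\infty\}$, and $h>0$ denotes the Hausdorff dimension of $\pi(I^\infty)$. We use the following results from \cite[Theorem 3.15]{MU} and \cite[Chapter 2]{gdms}.

\begin{thm}\label{var}
Let $\mu$ range over the invariant probability measures carried by $F^\infty$ for some finite $F\subset I$. Write $H(\mu)$ for the entropy and $\chi_\mu=-\int\zeta\,d\mu$. Then
\[
P(t)=\sup_\mu\bigl(H(\mu)-t\chi_\mu\bigr),\qquad
h=\min\{t:P(t)\le0\}=\sup_\mu H(\mu)/\chi_\mu .
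\]
\end{thm}

For $0<s<1$, let $\cH_s$ be the Banach space of bounded functions $f:I^\infty\to\C$ with $|f(\om)-f(\om')|=O(s^{|\om\wedge\om'|})$.

\begin{thm}\label{rpf}
Suppose that $P(t)<\infty$ and that $|\zeta(\om)-\zeta(\om')|\le Cs^{|\om\wedge\om'|}$ whenever $\om_1=\om_1'$. Then $e^{P(t)}$ is a simple eigenvalue of the operator $\cL f(\om)=\sum_ie^{t\zeta(i\om)}f(i\om)$ on $\cH_s$, and the rest of the spectrum lies in a smaller disk. The eigenfunction $\varrho$ lies between two positive constants. With $g=e^{t\zeta-P(t)}\varrho/\varrho\circ\sigma$, we have $\sum_ig(i\om)=1$, and there is a probability measure $\mu$ of full support such that $\int\sum_ig(i\om)f(i\om)\,d\mu=\int f\,d\mu$ for all bounded continuous $f$.
\end{thm}

The four classes are the following.
\begin{center}
\begin{tabular}{lll}
$\CFR$ & cofinitely regular & $P(\theta)=\infty$\\
$\FSR$ & strongly, not cofinitely, regular & $0<P(\theta)<\infty$\\
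$\CR$ & critically regular & $P(\theta)=0$\\
$\IR$ & irregular & $P(\theta)<0$
\end{tabular}
\end{center}
The strongly regular systems form $\SR=\CFR\cup\FSR$; they are those with $h>\theta$. A system is regular, that is, not irregular, exactly when $P(h)=0$.

\section{Preliminaries on Analytic Families}\label{s3}

\begin{dfn}[\cite{RSU}]
Let $\Ga$ be a connected complex manifold of finite dimension. A family $\{\Phi^\g\}_{\g\in\Ga}$ in $\HIFS(X)$ is \emph{analytic} if every point of $\Ga$ has a neighborhood $\Ga_0$ with the following property. There is a bounded connected open set $V_0\supset X$ such that each map $(\g,x)\mapsto\varphi_i^\g(x)$ extends holomorphically to $\Ga_0\times V_0$, and $\varphi_i^\g:V_0\to V_0$ is univalent for $\g\in\Ga_0$.
\end{dfn}

We write $\zeta_\g$, $\pi_\g$, $\chi_\mu(\g)$, $P(\g,t)$, $\theta(\g)$ and $h(\g)$ for the objects attached to $\Phi^\g$. From now on $\CFR$, $\FSR$, $\SR$, $\CR$ and $\IR$ denote the corresponding subsets of $\Ga$. Closures, interiors and boundaries of sets of parameters are taken in $\Ga$. The letter $C$ denotes constants that may change from line to line.

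\begin{lem}\label{dist}
Every parameter $\g_0$ has a neighborhood on which, for some $s<1$ and $C$,
\[
\zeta_\g\le\log s,\qquad
|\zeta_\g(\om)-\zeta_\g(\om')|\le Cs^{|\om\wedge\om'|}\quad\text{if }\om_1=\om_1'.
\]
The functions $\g\mapsto\pi_\g(\om)$ are holomorphic, and the functions $\g\mapsto\zeta_\g(\om)$ and $\chi_\mu$ are pluriharmonic.
\end{lem}

\begin{proof}
Since $V_0$ is bounded, Cauchy's estimates make the functions $(\g,x)\mapsto(\varphi_i^\g)'(x)$ equicontinuous near $\{\g_0\}\times X$. Hence, for $\g$ near $\g_0$, we have $|(\varphi_i^\g)'|\le s<1$ on an $\e$-neighborhood $V\Subset V_0$ of $X$. It follows that $\varphi_i^\g(V)\subset V$. Any two points of $X$ are joined in $V$ by a path of bounded length. So $\pi_\g(\om)$ and $\pi_\g(\om')$ are joined in $V$ by a path of length at most $Cs^{|\om\wedge\om'|}$. Koebe's theorem gives $|(\varphi_i^\g)''/(\varphi_i^\g)'|\le C$ on $V$, and the estimate follows. Finally, $\pi_\g(\om)$ is a locally uniform limit of holomorphic functions of $\g$.
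\end{proof}

Let $\kappa_w(\g)$ be the multiplier of $\varphi_w^\g$ at its fixed point. It is holomorphic on $\Ga$. By Lemma~\ref{dist},
\begin{equation}\label{mult}
P(\g,t)=\lim_{n\to\infty}\frac1n\log\sum_{w\in I^n}|\kappa_w(\g)|^t
=\log\sum_{i\in I}|\kappa_i(\g)|^t+O(t),
\end{equation}
locally uniformly in $\g$. We call the family \emph{isospectral} if all $\kappa_w$ are constant. In that case $P(\g,t)$ does not depend on $\g$.

The next lemma uses Harnack's inequality as in \cite{Ran,BR,RU}.

\begin{lem}\label{cont}
The functions $\theta$ and $h$ are continuous, and $P$ is lower semicontinuous on $\Ga\times[0,\infty)$.
\end{lem}

\begin{proof}
Given $c>1$, Harnack's inequality gives $c\zeta_{\g_0}\le\zeta_\g\le\zeta_{\g_0}/c$ for $\g$ near $\g_0$. Thus $P(\g_0,ct)\le P(\g,t)\le P(\g_0,t/c)$, which proves the first claim. By Theorem~\ref{var}, $P$ is a supremum of continuous functions.
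\end{proof}

\section{Real Analyticity and Rigidity of the Pressure}\label{s4}

Part (b) below contains the analyticity statement of \cite[Theorem 4.10]{RSU}, whose hypothesis implies local boundedness. Local boundedness is of course also necessary.

\begin{thm}\label{anal}
The following hold in every analytic family.
\begin{itemize}
\item[(a)] $P$ is real-analytic on the open set $\{(\g,t):t>\theta(\g)\}$.
\item[(b)] If $P(\cdot,t)$ is bounded above near $\g_0$, then it is real-analytic and plurisubharmonic near $\g_0$.
\item[(c)] If $P(\cdot,t)$ has a finite local maximum, then the family is isospectral.
\end{itemize}
\end{thm}

\begin{proof}
Choose coordinates so that the point under consideration is $0$ and Lemma~\ref{dist} holds on the unit ball. Let $\tilde\zeta_\g(\om)$ be the holomorphic function of $\g$ with real part $\zeta_\g(\om)$ and with $\tilde\zeta_0=\zeta_0$. The Borel--Carath\'eodory inequality on lines through $0$ gives, for $|\g|\le1/2$ and $\om_1=\om_1'$,
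\begin{equation}\label{bc}
|\tilde\zeta_\g-\zeta_0|\le4|\g|\,|\zeta_0|,\qquad
|\tilde\zeta_\g(\om)-\tilde\zeta_\g(\om')|\le Cs^{|\om\wedge\om'|}.
\end{equation}
For $|\g|,|\xi|<1/2$ and bounded complex $t$, put
\[
E_i(\om)=\exp\Bigl(\frac t2\Bigl(\tilde\zeta_\g(i\om)+\overline{\tilde\zeta_{\bar\xi}(i\om)}\Bigr)\Bigr),\qquad
\cL_if(\om)=E_i(\om)f(i\om).
\]
By \eqref{bc}, both $\|E_i\|_{\cH_s}$ and $\|\cL_i\|$ are at most $C\sup|E_i|$. Being locally bounded in $\cH_s$ and pointwise holomorphic, $E_i$ is a holomorphic $\cH_s$-valued function of $(\g,\xi,t)$. So $\cL_i$ is holomorphic. Put $\cL_{\g,\xi,t}=\sum_i\cL_i$.

For (a), let $\theta(0)<t_1<t_0$. By \eqref{bc}, $\|\cL_i\|\le C|\kappa_i(0)|^{t_1}$ near $(0,0,t_0)$. So the sum is holomorphic there.

For (b), $t$ is fixed and real, and
\[
\sum_i\|\cL_i\|\le C\sum_i|\kappa_i(\g)|^{t/2}|\kappa_i(\bar\xi)|^{t/2}\le Ce^{(P(\g,t)+P(\bar\xi,t))/2}.
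\]
The partial sums are therefore uniformly bounded near $(0,0)$ and converge pointwise. By Vitali's theorem the sum is holomorphic in $(\g,\xi)$.

For real $t$, $\cL_{\g,\bar\g,t}$ is the operator of Theorem~\ref{rpf} for $\Phi^\g$. In both cases, analytic perturbation theory \cite[Chapter VII]{Kato} provides a holomorphic eigenvalue $\Lambda$ of $\cL_{\g,\xi,t}$ which dominates the rest of the spectrum. Hence $\Lambda(\g,\bar\g,t)=e^{P(\g,t)}$, and real analyticity follows. A continuous supremum of pluriharmonic functions is plurisubharmonic. This proves (a) and (b).

For (c), part (b) and the maximum principle show that $P(\cdot,t)$ equals a constant $p$ near $0$. Then $\Lambda=e^p$ on the totally real set $\{\xi=\bar\g\}$, and hence near $(0,0)$. Fix $\g$ and $\xi$ near $0$, and let $f\ne0$ satisfy $\cL_{\g,\bar\xi,t}f=e^pf$. In the notation of Theorem~\ref{rpf}, the function $k=|f|/\sqrt{\varrho_\g\varrho_\xi}$ satisfies
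\[
k(\om)\le\sum_i\sqrt{g_\g(i\om)g_\xi(i\om)}\;k(i\om).
\]
Therefore
\[
\sum_i\Bigl(\sqrt{g_\g(i\om)}\,k(i\om)-\sqrt{g_\xi(i\om)}\,k(\om)\Bigr)^2
\le\sum_ig_\g(i\om)k(i\om)^2-k(\om)^2 .
\]
The right side has integral $0$ with respect to $\mu_\g$, which has full support. So every term on the left vanishes identically. If $k$ had a zero, it would vanish on the dense set of preimages of that zero, hence everywhere. Thus $k>0$. Multiplying the resulting identities along a periodic orbit gives $|\kappa_w(\g)|=|\kappa_w(\xi)|$. Each $\kappa_w$ has constant modulus near $0$, so it is constant on $\Ga$.
\end{proof}

\section{A Classification Theorem}\label{s5}

\begin{dfn}
As in \cite{RSU}, $\RAH$ is the open set of parameters near which $h$ is real-analytic, and $\NPHH$ is the closed set of parameters near which $h$ is not pluriharmonic. The \emph{hull} of a set $W\subset\Ga$ is
\[
\widehat W=\{\g\in\Ga:\ \ell(\g)\ge\inf\nolimits_W\ell\ \text{ for every positive pluriharmonic $\ell$ on }\Ga\}.
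\]
The hull of the empty set is empty.
\end{dfn}

\begin{thm}\label{class}
Let $\{\Phi^\g\}_{\g\in\Ga}$ be any analytic family in $\HIFS(X)$, and put $W=\Ga\sms\NPHH$. Then $W$ is the interior of the set where $h$ attains its infimum, and exactly one of the following holds.
\begin{itemize}
\item[(A)] The function $h$ is constant, and one of $\CFR$, $\FSR$, $\CR$, $\IR$ equals $\Ga$. Unless $\IR=\Ga$, the family is isospectral.
\item[(B)] $W\ne\Ga$, and
\begin{itemize}
\item[(1)] $\SR$ is open, $\CFR$ is a $G_\delta$ set and $\IR$ is an $F_\sigma$ set;
\item[(2)] $\SR\cup W\subset\RAH$ and $\RAH\cap\partial W=\emptyset$;
\item[(3)] $W\subset\IR$;
\item[(4)] $W=\Int\widehat W$.
\end{itemize}
\end{itemize}
\end{thm}

\begin{proof}
By Theorem~\ref{var}, $1/h$ is the infimum of the positive pluriharmonic functions $\ell_\mu=\chi_\mu/H(\mu)$, where $H(\mu)>0$. Let $a\in W$. By Harnack's theorem there is a pluriharmonic $\ell\ge1/h$ on $\Ga$ with $\ell(a)=1/h(a)$. Near $a$, the function $1/\ell-h$ is plurisubharmonic and attains its maximum $0$ at $a$. Hence $1/\ell=h$ near $a$. As both $\ell$ and $1/\ell$ are pluriharmonic there, $\ell$ is constant near $a$, and so on $\Ga$. Thus $h$ equals $c=\inf h$ near $a$. This shows that $W=\Int\{h=c\}$.

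On $W$ we have $P(\cdot,c)\le0$. If equality holds at some point of $W$, the family is isospectral by Theorem~\ref{anal}(c). Otherwise $W\subset\IR$. This gives (A) when $h$ is constant, and (3) when it is not.

By Lemma~\ref{cont}, $Q(\g)=P(\g,\theta(\g))$ is lower semicontinuous. Now (1) follows from
\[
\SR=\{Q>0\},\qquad \CFR=\bigcap_n\{Q>n\},\qquad \IR=\bigcup_n\{Q\le-1/n\}.
\]
On $\SR$ we have $h>\theta$, $P(\g,h(\g))=0$ and $\partial_tP\le\log s<0$. So Theorem~\ref{anal}(a) and the implicit function theorem give $\SR\subset\RAH$. If $h$ were real-analytic near a point of $\partial W$, it would be constant near that point, which would then belong to $W$. This proves (2). Finally,
\[
\{h=c\}=\bigcap_\mu\{\ell_\mu\ge1/c\}\supset\widehat W\supset W,
\]
and taking interiors gives (4).
\end{proof}

Families that are continuous in the $\lambda$-topology satisfy the hypothesis of the next corollary, by \cite[Lemma 5.4]{RU} and \cite[Theorem 4.9]{RSU}.

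\begin{cor}\label{eight}
Suppose that $\theta$ is constant and that $Q=P(\cdot,\theta)$ is either identically infinite or locally bounded above. Then the family is of one of the eight types of \cite[Theorem 5.2]{RSU}.
\end{cor}

\begin{proof}
The four cases of (A) are the types (I), (III), (VI) and (VIII). Let $h$ be non-constant. If $Q\equiv\infty$, then $\Ga=\CFR=\RAH=\NPHH$ by (2) and (3), which is type (II).

Otherwise $Q$ is positive somewhere, real-analytic, and without local maxima, by Theorem~\ref{anal}. Hence $\partial\IR\subset\CR=\partial\FSR$. The set $\IR$ is open and $h=\theta$ on it, so $W=\IR$. By (2), $\FSR\cup\IR\subset\RAH$ and $\partial\IR\cap\RAH=\emptyset$. These are the assertions of type (IV), (V) or (VII), according as $Q>0$, $\min Q=0$, or $Q$ changes sign.
\end{proof}

\section{The Converse of the Classification Theorem}\label{s6}

All four cases of (A) occur \cite[Proposition 6.6]{RSU}. The following theorem deals with (B). Its hypothesis \eqref{hyp} restates (B).

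\begin{thm}\label{real}
Let $\Ga$ be a bounded domain in $\C^d$. Let $S,G,W\subset\Ga$ be open, let $A\subset\Ga$ be a $G_\delta$ set and let $D\subset\Ga$ be an $F_\sigma$ set. Suppose that
\begin{equation}\label{hyp}
A\subset S\subset G\sms D,\quad W\subset G\cap D,\quad G\cap\partial W=\emptyset,\quad W=\Int\widehat W\ne\Ga .
\end{equation}
Assume that $\Ga$ is the unit disk $\D$ or that $W=\emptyset$. Then there is an analytic family of similarity systems in $\HIFS(X)$ with
\[
\CFR=A,\quad\SR=S,\quad\IR=D,\quad\RAH=G,\quad\NPHH=\Ga\sms W .
\]
\end{thm}

We first build a family with the right sets $\RAH$ and $\NPHH$. We then replace its generators by suitable compositions, so as to change the classes without changing $h$.

We may assume that $|\g|<1$ on $\Ga$. Let $x_1,\dots,x_{2d}$ be the real coordinates, and let $\cP$ be the space of real parts of bounded holomorphic functions on $\Ga$.

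\subsection{Families of similarities}

A \emph{scheme} is a family $(\chi_i)_{i\in I}$ in $\cP$, repetitions allowed, such that $\chi_i\ge1$, $\sup\chi_i\le4\inf\chi_i$, and
\[
Z(\g,t)=\sum_{i\in I}e^{-t\chi_i(\g)}
\]
is finite at some point $(\g_0,t_0)$. We define $\theta$, $h$ and the six sets of a scheme using $\log Z$ in place of $P$.

\begin{lem}\label{scheme}
For every scheme there are $L>0$ and an analytic family of similarity systems in $\HIFS(X)$ with $P(\g,t)=\log Z(\g,Lt)$.
\end{lem}

\begin{proof}
Let $X\subset V_0=B(0,R)$, let $\chi_i=\re g_i$, and put $\varphi_i^\g(x)=b_i+e^{-Lg_i(\g)}x$. Then $\varphi_i^\g(V_0)\subset B(b_i,r_i)$, where $r_i=Re^{-L\chi_i(\g_0)/4}$. As $L\to\infty$ we have $\sum r_i\to0$. For large $L$, the centers $b_i$ can thus be chosen so that these disks are disjoint and lie in $\Int X$.
\end{proof}

The earlier results therefore apply to schemes, and it suffices to prove Theorem~\ref{real} for a scheme.

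\subsection{Prescribing the regularity of the dimension}

\begin{prop}\label{base}
Under the assumptions of Theorem~\ref{real}, there is a scheme with $1\le\theta\le h\le3$ and
\[
\SR=G\sms W,\quad\IR=W,\quad\RAH=G,\quad\NPHH=\Ga\sms W .
\]
It contains two disjoint sets of letters $I_1$ and $I_2$, each carrying the functions $n_0,\ n_0+1,\ n_0+x_1,\dots,n_0+x_{2d}$ for some integer $n_0$.
\end{prop}

The proof needs three lemmas. Put $M=\overline W$. Since $W\subset M\subset\widehat W$, we have $W=\Int M$. The first lemma is a standard argument from the theory of uniform algebras.

\begin{lem}\label{sep}
For each $a\in\Ga\sms M$ there is $\psi\in\cP$ with $\sup_M\psi<0<\psi(a)$.
\end{lem}

\begin{proof}
This is trivial if $W=\emptyset$, so let $\Ga=\D$ and $W\ne\emptyset$. It suffices to find $f\in H^\infty(\D)$ with $|f(a)|>\sup_W|f|$. Suppose there is none, and let $r=\dist(a,W)$. For $f\in H^\infty(\D)$, the function $(f-f(a))/(\g-a)$ is in $H^\infty(\D)$ and is bounded on $W$ by $(2/r)\sup_W|f|$. By iteration, the $n$th Taylor coefficient of $f$ at $a$ is at most $(2/r)^n\sup_W|f|$ in modulus. Hence $|f|\le2\sup_W|f|$ on a disk about $a$ that does not depend on $f$. Applying this to powers of $f$ removes the factor $2$. Every positive harmonic function on $\D$ is of the form $-\log|f|$. So $a\in\Int\widehat W=W$, a contradiction.
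\end{proof}

\begin{lem}\label{u}
There are $\psi_k=\re g_k\in\cP$ and $\e_k>0$ such that the function $u=1-\sum_k\e_k(\psi_k^+)^2$ is continuous and has the following properties.
\begin{itemize}
\item[(a)] $9/10\le u\le1$, and $u=1$ exactly on $M$.
\item[(b)] For $a\in\Ga\sms M$ there is $\ell_a\in\cP$ with $1/2\le\ell_a\le2$ and
\[
C^{-1}|\g-a|^2\le\ell_a(\g)-u(\g)\le C|\g-a|^2\qquad(\g\in\Ga),
\]
where $C$ is uniform for $a$ in compact subsets of $\Ga\sms M$.
\item[(c)] $u$ has no second-order Taylor expansion at any point of a dense subset $Y$ of $\Ga\sms(G\cup M)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $Y$ be a countable dense subset of $\Ga\sms(G\cup M)$. By Lemma~\ref{sep} we can choose countably many $\psi_k\in\cP$, all negative on $M$, with two properties.
\begin{itemize}
\item Each point outside $M$ has a neighborhood on which some members of the form $\psi,\psi+cx_1,\dots,\psi+cx_{2d}$, with $c>0$, are all positive.
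\item At each $z\in Y$, some member vanishes and has nonzero differential.
\end{itemize}
Take $\e_k\in[\bar\e_k/2,\bar\e_k]$, where $\sum\bar\e_k\|g_k\|_\infty^2\le1/10$. Then (a) holds. Put
\[
\ell_a=1-\sum_k\e_k\psi_k^+(a)\bigl(2\psi_k-\psi_k(a)\bigr).
\]
For real $y$ and $y_0$ we have
\[
(y^+-y_0^+)^2\le(y^+)^2-y_0^+(2y-y_0)\le(y-y_0)^2 .
\]
The upper bound in (b) follows from Cauchy's estimates. The lower bound follows from the first property, because $|y^+-y_0^+|\ge\min\{|y-y_0|,y_0\}$ for $y_0>0$.

For $z\in Y$, choose a real direction $v$ in which a member vanishing at $z$ has nonzero derivative. By dominated convergence,
\[
u(z+yv)=u(z)+by+c_\pm y^2+o(y^2)\qquad(y\to0^\pm),
\]
where
\[
c_--c_+=\sum_{k:\,\psi_k(z)=0}\e_k\,\partial_v\psi_k(z)\,|\partial_v\psi_k(z)|.
\]
This is a continuous non-constant affine function on the compact cube $\prod_k[\bar\e_k/2,\bar\e_k]$. By Baire's theorem we can choose $(\e_k)$ so that it is nonzero for every $z\in Y$. This gives (c).
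\end{proof}

\begin{lem}\label{bump}
Let $E$ be a compact subset of $\Ga\sms M$ or of $\partial W$. There is $C$ with the following property. Given $N$, for all small $r>0$ and all $z\in E$ there are $n\ge N$ and $\chi\in\cP$, with $n/2\le\chi\le2n$, such that $b=e^{n-\chi/u}$ satisfies
\[
b(\g)\le C\bigl(1+|\g-z|/r\bigr)^{-2d-1}\ \text{ on }\Ga,\qquad b\ge1/C\ \text{ on }E\cap B(z,r).
\]
\end{lem}

\begin{proof}
If $E\subset\Ga\sms M$, take $n=r^{-2}$ and $\chi=n\ell_z$, and use Lemma~\ref{u}(b).

Let $E\subset\partial W$ be nonempty, so that $\Ga=\D$. Let $r<r_0=\frac12\dist(E,\partial\D)$ and put $\beta(\g)=\log(1+|\g-z|/r)$. Since $W=\Int M$, there is $z'\in B(z,r)\sms M$. By Lemma~\ref{sep} and the maximum principle, the component of $\D\sms M$ containing $z'$ is not relatively compact in $\D$. So there is a simple polygonal arc $J\subset\overline{B(z,r_0)}\sms M$ from $z'$ to $\partial B(z,r_0)$. Let $\beta^*$ be the harmonic function on $\widehat\C\sms J$ with boundary values $\beta$.

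We use Beurling's estimate \cite[Chapter III, \S9]{GM}. It says that if $J$ crosses a round annulus whose radii have ratio $L$, then the harmonic measure of the part of $J$ on one side of the annulus, seen from the other side, is $O(L^{-1/2})$. Let $\g\in\D\sms J$, $y=r+|\g-z|\le3$ and $L\ge4$.
\begin{itemize}
\item If some $\xi\in J$ has $r+|\xi-z|\ge Ly$, then $J$ crosses the annulus about $z$ with radii $y$ and $(L-1)y$.
\item If some $\xi\in J$ has $r+|\xi-z|\le y/L$, then $|\g-z|\ge y/2$. For $L>3/r_0$, the arc $J$ then crosses the annulus about $z$ with radii $y/L$ and $r_0y/3$.
\end{itemize}
Thus $\{\xi\in J:|\beta(\xi)-\beta(\g)|\ge\log L\}$ has harmonic measure at most $CL^{-1/2}$ at $\g$. Integrating gives $|\beta^*-\beta|\le C$ on $\D\sms J$, with $C$ depending only on $r_0$.

Choose $k$ with $\psi_k(z')>0$. For small $\eta>0$, the set $M_\eta=\{u>1-\eta\}$ is at positive distance from $J$, and $\psi_k\le\psi_k(z')/2$ on it. As $m\to\infty$, the bounded holomorphic functions
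\[
\bigl(1-e^{m(g_k(\g)-g_k(z'))}\bigr)/(\g-z')
\]
converge to $1/(\g-z')$ uniformly on $M_\eta$. The domain $\widehat\C\sms J$ is simply connected, so $\beta^*$ is the real part of a holomorphic function. By Runge's theorem, that function is a uniform limit on $M_\eta$ of polynomials in $1/(\g-z')$. Hence there is $\psi\in\cP$ with $|\psi-\beta|\le C$ on $M_\eta$.

Take $\chi=n+3\psi$, so that $b=e^{n(1-1/u)}e^{-3\psi/u}$. On $M_\eta$ we have $b\le Ce^{-3\beta}$. On $M\cap B(z,r)$ we have $b=e^{-3\psi}\ge1/C$. Off $M_\eta$, $b$ tends to $0$ uniformly as $n\to\infty$. So any large $n$ will do.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{base}]
Let $E$ be as in Lemma~\ref{bump}. We claim that there is $\delta_E>0$ with the following property. For every $N$ and every bounded continuous $R$ on $\Ga$ with $\inf R>0$, there is a finite list of functions $\chi$, given by Lemma~\ref{bump} with $n\ge N$, such that
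\begin{equation}\label{fill}
\sum e^{-\chi/u}\le R/2\ \text{ on }\Ga,\qquad\sum e^{-\chi/u}\ge\delta_ER\ \text{ on }E.
\end{equation}
Indeed, let $z$ run over a maximal $r$-separated subset of $E$, and let $n_z,\chi_z,b_z$ be given by the lemma. Then $\sum_zb_z\le C'$ on $\Ga$, with $C'$ independent of $r$. At a point $\g$, the terms with $|z-\g|>\e$ contribute $O(r/\e)$. By uniform continuity of $R$ near $E$, for small $r$ we get
\[
\sum_zR(z)b_z\le2C'R\ \text{ on }\Ga,\qquad \sum_zR(z)b_z\ge R/(2C)\ \text{ on }E.
\]
List each $\chi_z$ exactly $\lfloor R(z)e^{n_z}/(4C')\rfloor$ times. After increasing $N$ if necessary, \eqref{fill} holds with $\delta_E=1/(16CC')$.

The set $G\sms W=G\sms M$ is open. Let $K$ be its complement in $\Ga$, and put $f=\min\{1,\dist(\cdot,K)^3\}$. Begin with the letters of $I_1\cup I_2$ and, for every integer $n\ge n_0$, with $\lfloor e^n/n^2\rfloor$ copies of the constant $n$. For large $n_0$, the sum of $e^{-\chi/u}$ over these letters is continuous and at most $1/2$. Let $R_0$ be $1+f$ minus this sum.

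Cover $\Ga\sms W$ by countably many compact sets as in Lemma~\ref{bump}. Arrange them in a sequence $E_1,E_2,\dots$ in which each occurs infinitely often. At step $k$, adjoin the letters given by \eqref{fill} for $E=E_k$, $R=R_{k-1}$ and $N=n_0+k^2$, and subtract their sum from $R_{k-1}$ to obtain $R_k$. Then $R_k\ge2^{-k-1}$ on $\Ga$, and $R_k\to0$ pointwise off $W$. We obtain a scheme with
\[
Z(\g,1/u(\g))\le1+f(\g),\quad\text{with equality for }\g\notin W .
\]
For $\g\in E_k$, the letters of step $k$ contribute at least $\delta_{E_k}2^{-k}e^{\e k^2/2}$ to $Z(\g,1/u(\g)-\e)$. So $\theta=1/u$ off $W$. The constant letters give $\theta\ge1$, so $\theta=1/u=1$ on $W$ as well. Consequently $\SR=G\sms W$ and $\IR\subset W$. Since $\chi_i\ge1$, we have $Z(\g,1/u+f)\le e^{-f}(1+f)\le1$, and so
\begin{equation}\label{flat}
1/u\le h\le1/u+f\le3.
\end{equation}

In particular $h=1$ on $W$. The scheme is not isospectral and $\IR\ne\Ga$, so case (B) of Theorem~\ref{class} applies. It gives $W\subset\Ga\sms\NPHH\subset\IR\subset W$, so these sets coincide. It also gives $G\subset\RAH$ and $\partial W\cap\RAH=\emptyset$. At $z\in Y$, \eqref{flat} yields $1/h=u+O(|\g-z|^3)$, so $z\notin\RAH$ by Lemma~\ref{u}(c). As $\RAH$ is open, it misses $\Ga\sms(G\cup M)$. Hence $\RAH=G$.
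\end{proof}

\subsection{Prescribing the classes}

The sets $\RAH$ and $\NPHH$ depend only on $h$. So the next proposition completes the proof of Theorem~\ref{real}.

\begin{prop}\label{refine}
There is a scheme with the same function $h$ as the scheme of Proposition~\ref{base}, and with $\CFR=A$, $\SR=S$ and $\IR=D$.
\end{prop}

\begin{proof}
The symbols $Z$, $\theta$, $h$ and the word ``regular'' refer to the scheme of Proposition~\ref{base}. For that scheme, $h>\theta$ on $S$, and every parameter outside $D$ is regular. Put $p_i(\g)=e^{-h(\g)\chi_i(\g)}$. For regular $\g$, this is a probability vector $p(\g)$; let $\mu_\g$ be its Bernoulli measure.

For a vector $p$ indexed by $I$, let $\bar p$ be its restriction to $I_1$, and use the maximum norm on these restrictions. The ratios of the numbers $e^{-t\chi_i(\g)}$, for $i$ in $I_1$ or for $i$ in $I_2$, determine $(\g,t)$ continuously. In particular, $q(\g)=\bar p(\g)$ is a homeomorphism onto its image.

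A \emph{tree} is a set $T$ of finite words that contains the empty word and all initial blocks of its words. Let $\partial T$ be the set of infinite words all of whose initial blocks lie in $T$. Put $\chi_w=\sum_k\chi_{w_k}$ and $\Sigma_T(\g,t)=\sum_{w\in T}e^{-t\chi_w(\g)}$.

\smallskip
\emph{Step 1: trees that detect a closed set.}
For a closed set $E\subset\Ga$, let $T_E$ consist of the words $w$ with the following property. For $1\le n\le|w|$, the vector of frequencies of the letters of $I_1$ in $w_1\dots w_n$ is within $C_0n^{-1/3}$ of $q(E)$. These trees increase with $E$.

Let $\g$ be regular. By Hoeffding's inequality, the frequencies at time $n$ differ from $q(\g)$ by at least $y$ with $\mu_\g$-probability at most $2|I_1|e^{-2ny^2}$. We can thus fix $C_0$ so that $\mu_\g(\partial T_E)\ge1/2$ whenever $\g\in E$. If $\g\notin E$, then $\delta_E(\g)=\min\{1,\dist(q(\g),q(E))\}$ is positive, and for large $n$
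\begin{equation}\label{ld}
\sum_{w\in T_E\cap I^n}e^{-h(\g)\chi_w(\g)}\le e^{-n\delta_E(\g)^2/4}.
\end{equation}
Hence $\mu_\g(\partial T_E)>0$ if and only if $\g\in E$.

Write $T_*$ and $\delta_*$ for these objects when $E=\Ga\sms S$. Choose a continuous $\alpha:S\to(0,1)$ so small that
\[
h-2\alpha>\theta,\qquad\log Z(\g,h-2\alpha)\le\delta_*^2/8\qquad\text{on }S,
\]
and put $\alpha=0$ off $S$. By \eqref{ld} and the Cauchy--Schwarz inequality, the words of length $n$ contribute at most $e^{-n\delta_*^2/16}$ to $\Sigma_{T_*}(\g,h-\alpha)$ for large $n$. So
\begin{equation}\label{star}
\Sigma_{T_*}(\g,h(\g)-\alpha(\g))<\infty\qquad(\g\in S).
\end{equation}

\smallskip
\emph{Step 2: the new finiteness parameter.}
The function
\[
\rho(y)=\inf_{\g\in\Ga}\bigl(\alpha(\g)+|y-q(\g)|\bigr)
\]
is nonnegative and Lipschitz. It satisfies $\rho\circ q\le\alpha$ on $\Ga$ and $\rho\circ q>0$ on $S$. Let $p$ range over the probability vectors on $I$ for which $\chi_p=\sum p_i\chi_i$ is finite. This series then converges uniformly. Put
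\[
H(p)=-\sum p_i\log p_i,\qquad H^*(p)=H(p)-\rho(\bar p),\qquad
\tau=\sup_pH^*(p)/\chi_p .
\]
Gibbs' inequality gives $H(p)\le h\chi_p$, so $\tau\le h$.

If $p$ is proportional to $e^{-t\chi_i(\g)}$ on a finite set $F$ and vanishes elsewhere, then
\[
H(p)=t\chi_p(\g)+\log\sum_{i\in F}e^{-t\chi_i(\g)}.
\]
Let $F$ increase to $I$. Taking $t<\theta(\g)$ gives $\tau\ge\theta\ge1$. Taking $t=h(\g)$ gives $\tau\ge h-\alpha$ at regular parameters. Thus $\tau=h$ off $S$, and $\tau\ge h-\alpha>\theta$ on $S$. By Harnack's inequality, $\tau$ is continuous.

Fix $a\in S$ and let $t>\theta(a)$. For given $\bar p$, the quantity $H^*(p)-t\chi_p(a)$ is largest when $p_i$ is proportional to $e^{-t\chi_i(a)}$ off $I_1$. Its supremum over $p$ is therefore a maximum over a finite-dimensional simplex, and it is continuous in $t$. It is positive exactly when $t<\tau(a)$, so it vanishes at $t=\tau(a)$. Let $p^a$ be a maximizer for $t=\tau(a)$. It gives positive mass to $I\sms I_1$, because $\rho$ is Lipschitz while $-y\log y$ has infinite slope at $0$. If $\tau(a)=h(a)$, then equality in Gibbs' inequality would force $p^a=p(a)$ and $\rho(q(a))=0$, which is false. Hence
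\begin{equation}\label{tau}
\tau=h\ \text{ off }S,\qquad\theta<h-\alpha\le\tau<h\ \text{ on }S.
\end{equation}

Let $\nu_\g$ be the probability vector on $I_2$ proportional to $e^{-\tau(\g)\chi_i(\g)}$. On $I_2$ we have $p^a=c\nu_a$ with $c>0$. Replacing this part of $p^a$ by $c\nu_\g$ increases $H^*(p)-\tau(\g)\chi_p(\g)$ by $c$ times the relative entropy of $\nu_a$ with respect to $\nu_\g$. The result is at most $0$, by the definition of $\tau$. That relative entropy is bounded away from $0$ when $|\g-a|\ge\e$. Hence $\ell^a=\chi_{p^a}/H^*(p^a)$ satisfies, for every $\e>0$,
\begin{equation}\label{peak}
\tau\ell^a\ge1,\qquad\tau(a)\ell^a(a)=1,\qquad\inf_{|\g-a|\ge\e}\tau(\g)\ell^a(\g)>1 .
\end{equation}

\smallskip
\emph{Step 3: blocks.}
A \emph{block} is a set $U$ of at least two words that are permutations of one another. Put $\ell_U=\chi_w/\log|U|$ for $w\in U$, and
\[
Z_U(\g,t)=\sum_{w\in U}e^{-t\chi_w(\g)}=|U|^{1-t\ell_U(\g)}.
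\]
If $0<H'\le H(p)$, then $\chi_p/H'$ is a uniform limit of functions $\ell_U$. To see this, approximate $p$ by finitely supported rational vectors. By Stirling's formula, there are $e^{n(H(p)+o(1))}$ words of length $n$ with these frequencies, and we keep $e^{n(H'+o(1))}$ of them. We need two consequences.
\begin{itemize}
\item[(i)] For $a\in\Ga$ and $0<t_0<\tau(a)$, there is a block with $Z_U(a,t_0)>1$ and $\sup Z_U<1$ on $\{t\ge\tau(\g)\}$.
\item[(ii)] For $a\in S$ and $\e>0$, there is a block with $Z_U(a,\tau(a))>1$ and $\sup Z_U<1$ on
\[
\{t\ge\tau(\g),\ |\g-a|\ge\e\}\cup\{t\ge\tau(\g)+\e\}.
\]
\end{itemize}
For (i), choose $p$ and $H'$ with $t_0\chi_p(a)<H'<H^*(p)$, and approximate $\chi_p/H'$.

For (ii), let $y>0$ be small and put
\[
p=(1-y)p^a+y\,p(a),\qquad H'=(1-y)H^*(p^a)+y\,H(p(a)).
\]
By concavity, $H'\le H(p)$. Since $H(p(a))=h(a)\chi_{p(a)}(a)$ and $h(a)>\tau(a)$, we have $\tau(a)\chi_p(a)<H'$. As $y\to0$, $\chi_p/H'$ tends to $\ell^a$ uniformly. So (ii) follows from \eqref{peak}.

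\smallskip
\emph{Step 4: the new scheme.}
We make a countable list of triples $(U_k,K_k,\Omega_k)$. Here $U_k$ is a block, $K_k$ is a compact set on which $Z_{U_k}>1$, and $\Omega_k\subset\{t\ge\tau(\g)\}$ is a set on which $\sup Z_{U_k}<1$.

First, for each $a$ in a countable dense subset of $\Ga$ and each integer $m\ge2$, include a triple from (i) with $K=\{(a,\tau(a)-1/m)\}$.

Next, write $A=\bigcap_mO_m$ with open sets $S\supset O_1\supset O_2\supset\cdots$. For each $m$, include triples from (ii) with $\e\le1/m$ and $B(a,\e)\subset O_m$, where $K$ is the graph of $\tau$ over a compact neighborhood of $a$. Choose them so that these neighborhoods cover $O_m$ and each point lies in only finitely many of the balls $B(a,\e)$. This is possible because $O_m$ is a union of compact sets that have a locally finite family of neighborhoods in $O_m$.

For $\g\in A$, the point $(\g,\tau(\g))$ then lies in infinitely many $K_k$. On the other hand, every point of
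\[
\Omega=\{(\g,t):\g\in S,\ t>\tau(\g)\}\cup\{(\g,\tau(\g)):\g\in S\sms A\}
\]
lies in all but finitely many $\Omega_k$.

Let $T_k$ be the finite tree of initial blocks of concatenations of $n_k$ words from $U_k$. Summing a geometric series shows that $\Sigma_{T_k}$ is bounded on $\Omega_k$ by a constant that does not depend on $n_k$. Identify $I$ with $\N$, and note that $\inf\chi_j\to\infty$ as $j\to\infty$. We can thus choose distinct odd letters $j_k$, and afterwards the integers $n_k$, so that
\begin{equation}\label{choice}
e^{-t\chi_{j_k}}\Sigma_{T_k}\le2^{-k}\ \text{ on }\Omega_k,\qquad
e^{-t\chi_{j_k}}Z_{U_k}^{n_k}\ge1\ \text{ on }K_k .
\end{equation}
Write $D=\bigcup_kD_k$ with $D_k$ closed; then $T_{D_k}\subset T_*$. Let $T$ consist of the empty word, the words $j_kw$ with $w\in T_k$, and the words $(2k)w$ with $w\in T_{D_k}$. The new scheme is $(\chi_w)_{w\in I'}$, where
\[
I'=\{wi:\ w\in T,\ i\in I,\ wi\notin T\}.
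\]
Denote its functions by $Z'$, $\theta'$ and $h'$.

The cylinders of the words of $I'$ partition $I^\infty\sms\partial T$. For regular $\g$ this gives
\[
Z'(\g,h(\g))=1-\sum_kp_{2k}(\g)\,\mu_\g(\partial T_{D_k}).
\]
For irregular $\g$, adding a letter that carries the missing mass shows that $Z'(\g,h(\g))\le Z(\g,h(\g))<1$. By Step 1,
\begin{equation}\label{one}
Z'(\g,h(\g))\le1,\quad\text{with strict inequality exactly on }D.
\end{equation}
In particular, we do have a scheme.

We have
\[
Z'\le Z\,\Sigma_T\le Z\Bigl(1+Z\,\Sigma_{T_*}+\sum_ke^{-t\chi_{j_k}}\Sigma_{T_k}\Bigr).
\]
By \eqref{star}, \eqref{tau} and \eqref{choice}, this is finite on $\Omega$. In the other direction, every longest word of $j_kT_k$, followed by the letter $1$, belongs to $I'$. Hence
\[
Z'\ge e^{-t\chi_1}\sum_ke^{-t\chi_{j_k}}Z_{U_k}^{n_k}.
\]
By \eqref{choice}, $Z'(\g,\tau(\g))=\infty$ for $\g\in A$. Likewise $Z'(a,t)=\infty$ for $t<\tau(a)$ when $a$ is in the chosen dense set. Since $\theta'$ and $\tau$ are continuous, $\theta'\ge\tau$ on $\Ga$.

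On $S$ we conclude that $\theta'=\tau<h$, that $h'=h$ by \eqref{one}, and that $Z'(\g,\theta'(\g))=\infty$ exactly on $A$. Off $S$ we have $h=\tau\le\theta'\le h'\le h$, and by \eqref{one} the irregular parameters are exactly those of $D$.
\end{proof}

\section{Consequences of the Classification}\label{s7}

Theorems~\ref{class} and~\ref{real} characterize the six sets for families over $\D$. Taking $W=\emptyset$ in Theorem~\ref{real} gives the following in every dimension.

\begin{cor}\label{five}
Let $\Ga\subset\C^d$ be a bounded domain and let $A,S,D,G\subset\Ga$. There is an analytic family over $\Ga$ with $\CFR=A$, $\SR=S$, $\IR=D$ and $\RAH=G$ if and only if $S$ and $G$ are open, $A$ is a $G_\delta$ set, $D$ is an $F_\sigma$ set, and $A\subset S\subset G\sms D$.
\end{cor}

Thus every closed set is the singular set of some dimension function, whereas for $\lambda$-continuous families the singular set lies in a proper real-analytic subvariety \cite[Corollary 5.3]{RSU}. At the other extreme, $h$ can be real-analytic on all of $\Ga$ while the classes form any partition allowed by Theorem~\ref{class}(1).

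For families of type (V), the theorem of \cite{RSU} does not say whether the critically regular parameters are singular. They need not be.

\begin{example}
On $\Ga=B(0,1/3)\subset\C$, take $\frac1{n+1}\binom{2n}n$ copies of each of the two functions $(n+1)\log4\pm\re\g$, for $n\ge0$. The family given by Lemma~\ref{scheme} is $\lambda$-continuous, because the logarithms of its ratios vary by bounded amounts. The generating function of the Catalan numbers gives $\theta=1$ and
\[
Z(\g,t)=\cosh(t\re\g)\bigl(1-\sqrt{1-4^{1-t}}\bigr)\qquad(t\ge1).
\]
So the family is of type (V), with $\CR=\{\re\g=0\}$. Put $t(y)=1-\log_4(1-y^2)$. Near $\CR$, the equation $y=1-1/\cosh(t(y)\re\g)$ has a real-analytic solution $y(\g)\ge0$, by the implicit function theorem. Then $h=t(y(\g))$, and therefore $\RAH=\Ga$.
\end{example}

\begin{rem}\label{higher}
The assumption $W=\emptyset$ cannot be dropped from Theorem~\ref{real} when $d\ge2$. Let $\Ga=\D^2$ and $W=\{|\g_1|<1/2\}$, so that $W=\Int\widehat W$. If $W=\Ga\sms\NPHH$, then $h$ is constant on the disk $\{1/2\}\times\D\subset\partial W$. By Theorem~\ref{class}(A), applied to the restricted family, this disk lies in a single class. Condition \eqref{hyp} does not require this. We do not know the exact constraints on $\partial W$ in higher dimensions.
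\end{rem}

\end{document}
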